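\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{The limit of the $p-$Bergman metric as $p\rightarrow 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p-$Bergman metric of a bounded pseudoconvex domain in $\mathbb C^n$ is shown to converge at every point as $p\to0$, and the limit is identified. This was known for $n=1$ and open for $n\ge2$. The limit is a complex Finsler metric, which is not Hermitian on the bidisc. For the $p-$Bergman kernel we obtain $\log K_p=\log K_0+o(p)$, where $K_0$ is the zero-order Bergman kernel. The extremal potentials of $K_0$ are shown to be pluriharmonic off a closed set of measure zero. We also prove that $K_0$ is comparable, with constants depending only on $n$, to the K\"ahler-Einstein volume density divided by the volume of the unit geodesic ball.
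\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $p-$Bergman theory of Chen-Zhang \cite{CZ} and Chen-Xiong \cite{CX} attaches a kernel and a metric to a bounded domain $\Omega\subset\mathbb C^n$ for each $0<p<\infty$. We study them as $p\to0$. Let $A^p(\Omega)$ be the space of $f\in\mathcal O(\Omega)$ with $\|f\|_p^p:=\int_\Omega|f|^p<\infty$ (Lebesgue measure is understood when no measure is written). The kernel and the metric are
$$
K_p(z)=\sup\{|f(z)|^p:\|f\|_p\le1\},\qquad B_p(z;X)=K_p(z)^{-1/p}\mathcal M_p(z;X),
$$
where
$$
\mathcal M_p(z;X)=\sup\{|Xf(z)|:f(z)=0,\ \|f\|_p\le1\},\qquad Xf=\sum_j X_j\,\partial f/\partial z_j .
$$

Yau proposed, in the setting of compact manifolds, to determine the behavior of $B_{2/m}$ as $m\to\infty$ and its relation with the K\"ahler-Einstein metric (see \cite{Yau} and the account in \cite{CY}). The limit of the kernel is understood. Building on Tsuji \cite{Tsuji} and Berman-Demailly \cite{BD}, Chen-Yang \cite{CY} showed that on a bounded pseudoconvex domain
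\begin{equation}\label{eq:Op}
0\le\log K_0(z)-\log K_p(z)\le Cp
\end{equation}
locally uniformly, where
$$
K_0(z):=\sup\left\{e^{u(z)}:u\text{ is plurisubharmonic (psh) on }\Omega,\ \int_\Omega e^u\le1\right\}
$$
is the zero-order Bergman kernel. They also showed that the supremum is attained by a unique psh function $\theta_z$. We call it the extremal potential at $z$, and denote by $\mu_z$ the probability measure with density $e^{\theta_z}$.

The metric is more delicate. It contains the factor $K_p^{-1/p}$, so the error in \eqref{eq:Op} changes it by a bounded factor, which might oscillate. Chen-Yang proved that $B_p$ converges on bounded planar domains (\cite{CY}, Theorem 1.7). They left the higher dimensional case open and discussed the obstacles there. Our main result settles it for pseudoconvex domains.

\begin{theorem}\label{th:main}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain. For all $z\in\Omega$ and $X\in\mathbb C^n$ the limit $B_0(z;X):=\lim_{p\to0}B_p(z;X)$ exists, and
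\begin{equation}\label{eq:B0}
B_0(z;X)=\sup_h\ |Xh(z)|\exp\left(-\int_\Omega\log|h|\,d\mu_z\right),
\end{equation}
where $h$ ranges over the nonzero elements of\/ $\bigcup_{s>0}A^s(\Omega)$ with $h(z)=0$. Moreover, $B_0(z;\cdot)$ is a norm on $\mathbb C^n$.
\end{theorem}

\begin{remark}
For $n=1$ the supremum is attained at $h(\zeta)=\zeta-z$, which gives the formula in \cite{CY}. On the bidisc $B_0$ is not Hermitian, so in general it is not a multiple of the K\"ahler-Einstein metric. Both facts are checked in \S\,6.
\end{remark}

The same proof improves \eqref{eq:Op}.

\begin{theorem}\label{th:kernel}
On a bounded pseudoconvex domain, $\log K_p(z)=\log K_0(z)+o(p)$ as $p\to0$ for every $z$.
\end{theorem}

Both theorems depend on the structure of $\theta_z$. By Theorem 1.5 of \cite{CY}, $\theta_z$ is pluriharmonic in some neighborhood of $z$. We need the following global statement.

\begin{theorem}\label{th:structure}
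Let $\Omega$ be a bounded pseudoconvex domain and $z\in\Omega$. Then:
\begin{enumerate}
\item[$(1)$] the support of $\ddb\theta_z$ has Lebesgue measure zero and does not contain $z$;
\item[$(2)$] $\theta_z\in L^1(\mu_z)$ and $\int_\Omega\theta_z\,d\mu_z=\theta_z(z)$.
\end{enumerate}
\end{theorem}

The K\"ahler-Einstein metric enters through its volume form. Recall from Cheng-Yau \cite{ChengYau80} and Mok-Yau \cite{MY} that a bounded pseudoconvex domain carries a complete K\"ahler metric $\ddb\psi$ with $\det(\psi_{j\bar k})=e^\psi$. Let $V(z)$ be the volume of its geodesic ball with center $z$ and radius $1$.

\begin{theorem}\label{th:KE}
There is a constant $C_n$, depending only on $n$, such that on every bounded pseudoconvex domain in $\mathbb C^n$,
$$
C_n^{-1}\,\frac{e^{\psi(z)}}{V(z)}\le K_0(z)\le C_n\,\frac{e^{\psi(z)}}{V(z)}.
$$
\end{theorem}

The starting point of our method is Theorem 1.2 of Chen-Xiong \cite{CX}. For $1\le p\le2$ it identifies the $L^p$ extremal function $m_p(\cdot,z)$, up to a constant, with the $L^2$ Bergman kernel for the weight $|m_p(\cdot,z)|^{p-2}$. Since $(2-p)\log|m_p(\cdot,z)|$ is psh, the $L^2$ theory of $\bar\partial$ applies. For domains of positive hyperconvexity index they deduce boundary decay, and then integrability beyond $L^p$.

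We use the same weight for extremal functions with a small exponent, and we measure decay in the K\"ahler-Einstein distance. The $L^2$ estimate and a second variation give a Poincar\'e inequality, hence exponential decay, hence a gain of integrability (\S\,3). The gain needs no assumption on the boundary, and it is uniform over all psh weights. Applied to the weights $k\theta_z$, $k\to\infty$, it yields Theorem \ref{th:structure}/(1) (\S\,4). Then $e^{k\theta_z}$ is, off a null set, the modulus of a multivalued holomorphic function. Its monodromy returns close to the identity as $k$ varies, a phenomenon familiar from Widom's work on extremal polynomials \cite{Widom}. This produces almost extremal functions for $K_p$ and $B_p$ (\S\,5).

The convergence in \cite{CY} for $n=1$ is locally uniform, while ours is pointwise in $z$. We also do not treat compact manifolds or domains that are not pseudoconvex.

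\begin{problem}
Is the convergence in Theorem \ref{th:main} locally uniform? Does $B_{2/m}$ converge on a compact manifold with ample canonical bundle?
\end{problem}

\section{Preliminaries}
From now on $\Omega$ is a bounded pseudoconvex domain.

\subsection{$L^2$ methods}
We use two standard theorems.

\smallskip
{\bf (H)} (\cite{Hormander65}, \cite{Demailly82}). Let $\varphi$ be psh on $\Omega$ with $\ddb\varphi\ge\Theta$, where $\Theta$ is a continuous positive definite $(1,1)-$form. If $\alpha$ is a $\bar\partial-$closed $(0,1)-$form with $\int_\Omega|\alpha|_\Theta^2e^{-\varphi}<\infty$, then $\bar\partial u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega|\alpha|^2_\Theta e^{-\varphi}$.

\smallskip
{\bf (OT)} (\cite{OT}, \cite{BP}). Let $\varphi$ be psh on $\Omega$, let $\ell$ be a point or a complex line, and let $0<q\le2$. Every $f\in\mathcal O(\Omega\cap\ell)$ has an extension $F\in\mathcal O(\Omega)$ with
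$$
\int_\Omega|F|^qe^{-\varphi}\le C\int_{\Omega\cap\ell}|f|^qe^{-\varphi},
$$
where $C$ depends only on $n$ and the diameter of $\Omega$. If $n=1$, $\ell=\{0\}$ and $q=2$, one may insert the factor $|\zeta|^{-1}$ in the left integral \cite{Demailly00}.

\smallskip
The case $q<2$ follows from $q=2$ by the argument of Berndtsson-P\u{a}un. After exhausting $\Omega$ and smoothing $\varphi$, take an extension $F$ of least $L^q$ norm. Extend again in $L^2$ with the weight $|F|^{q-2}e^{-\varphi}$, and apply H\"older's inequality.

We also use the compactness theorem for psh functions (cf. \cite{Hormander94}, \S\,3.2). Suppose that the psh functions $u_j$ are locally uniformly bounded above, and that $u_j(x_0)$ is bounded below for some $x_0$. Then a subsequence converges a.e. and in $L^1_{\rm loc}$ to a psh function $u$, and along it $\limsup u_j(x_j)\le u(x)$ whenever $x_j\to x$.

For a psh function $\phi$ put
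$$
K_{0,\phi}(x):=\sup\left\{e^{u(x)}:u\text{ psh},\ \int_\Omega e^{u-\phi}\le1\right\},
$$
with $\sup\emptyset=0$. By compactness, $K_{0,\phi}$ is upper semicontinuous. The next lemma is a variant of an argument in \cite{BD}, \cite{CY}.

\begin{lemma}\label{lm:approx}
Let $u,\phi$ be psh with $\int_\Omega e^{u-\phi}\le1$, and let $S$ be a finite set on which $\phi>-\infty$. For $0<q<2$ there are $G_q\in\mathcal O(\Omega)$ with $|G_q|^q\ge e^u$ on $S$ and $\limsup_{q\to0}\int_\Omega|G_q|^qe^{-\phi}\le1$.
\end{lemma}

\begin{proof}
We may assume that $u>-\infty$ on $S$. Put $\varphi=(2/q-1)u+\phi$. For $x\in S$, (OT) gives $g_x\in\mathcal O(\Omega)$ with $g_x(x)=e^{u(x)/q}$ and $\int_\Omega|g_x|^2e^{-\varphi}\le Ce^{u(x)-\phi(x)}$. Fix polynomials $P_x$ with $P_x(y)=\delta_{xy}$ for $y\in S$, and let $G_q=\sum_xP_xg_x$. Then $\int_\Omega|G_q|^2e^{-\varphi}\le M$ with $M$ independent of $q$, and
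$$
\int_\Omega|G_q|^qe^{-\phi}\le\left(\int_\Omega|G_q|^2e^{-\varphi}\right)^{q/2}\left(\int_\Omega e^{u-\phi}\right)^{1-q/2}\le M^{q/2}.\qedhere
$$
\end{proof}

\subsection{The extremal potential}\label{ss:cone}
Fix $z\in\Omega$ and write $\theta=\theta_z$, $\mu=\mu_z$. Thus $\int_\Omega e^\theta=1$ and $e^{\theta(z)}=K_0(z)>0$. Let $\cE$ be the set of functions $\xi=u-k\theta$, with $u$ psh and $k>0$, such that $\int e^{t\xi}d\mu<\infty$ for some $t>0$. They are defined wherever $\theta>-\infty$. The set $\cE$ is a convex cone, it is stable under $\max$, and it contains $-\theta$ and all bounded psh functions. The following submean inequality is close to those in \cite{CY}.

\begin{lemma}\label{lm:Jensen}
Every $\xi\in\cE$ satisfies $\xi(z)\le\int\xi\,d\mu$. In particular, $\theta\in L^1(\mu)$ and $\int\theta\,d\mu\le\theta(z)$.
\end{lemma}

\begin{proof}
For small $s>0$ the function $\theta+s\xi$ is psh. The definition of $K_0(z)$ then gives $e^{s\xi(z)}\le\int e^{s\xi}d\mu<\infty$. Since $(e^{s\xi}-1)/s$ decreases to $\xi$ as $s\downarrow0$, the first claim follows by monotone convergence. For the second, take $\xi=-\theta$.
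\end{proof}

\section{The zero-order kernel and the K\"ahler-Einstein metric}

\subsection{Twisted K\"ahler-Einstein metrics}
Call a pair of functions $\psi,\phi\in C^\infty(\Omega)$ {\it admissible} if both are bounded below, $\phi$ is psh, $\omega:=\ddb\psi$ is a complete K\"ahler metric, and
$$
\det(\psi_{j\bar k})=e^{\psi-\phi}.
$$
The Ricci form is then $-\omega+\ddb\phi\ge-\omega$. We use the Riemannian metric $\sum\psi_{j\bar k}dz_jd\bar z_k$. Its Ricci curvature is at least $-2$, its volume element $dV$ has density $e^{\psi-\phi}$, and $\Delta\psi=4n$. For real $\chi$ we have $|\nabla\chi|^2=4|\bar\partial\chi|^2_\omega$. Let $d$ be the distance, $\cB(x,r)$ the geodesic ball, and $V(x)$ the volume of $\cB(x,1)$.

There are two sources of admissible pairs.
\begin{enumerate}
\item[$(a)$] If $\Omega$ is smooth and strongly pseudoconvex and $\phi\in C^\infty(\overline\Omega)$ is psh, then an admissible $\psi$ exists by \cite{ChengYau80}, Theorem 4.4.
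\item[$(b)$] For any $\Omega$, the K\"ahler-Einstein potential $\psi$ and $\phi=0$ form an admissible pair.
\end{enumerate}
In $(b)$ we must check that $\psi$ is bounded below. By the gradient estimate of \cite{ChengYau75}, a positive harmonic function on a unit ball satisfies $|\nabla u|\le Cu$ at the center, where $C$ depends only on the dimension and a lower Ricci bound. Applied to the real coordinates plus a constant, it gives
\begin{equation}\label{eq:Schwarz}
\omega\ge c_\Omega\,\ddb|x|^2,
\end{equation}
and hence a lower bound for $e^\psi=\det(\psi_{j\bar k})$.

In this section $(\psi,\phi)$ is any admissible pair. The positive constants $c,C$ depend only on $n$, and $c_a,C_a$ only on $n$ and $a$. By the Bishop-Gromov theorem there is $A=A(n)\ge1$ such that
\begin{equation}\label{eq:BG}
V(x)\le C,\qquad V(x)\le Ce^{Ad(x,y)}V(y),\qquad\int e^{-Ad(x,\cdot)}dV\le CV(x).
\end{equation}
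For $a>0$ let $\cP_a$ be the set of functions $v$ such that $v+a\psi$ is psh. These sets increase with $a$, and $\{e^v:v\in\cP_a\}$ is a convex cone. We have
\begin{equation}\label{eq:MV}
e^{v(x)}\le\frac{C_a}{V(x)}\int_{\cB(x,1)}e^v\,dV,\qquad v\in\cP_a.
\end{equation}
Indeed, by local regularization we may assume that $v$ is smooth. Then $\Delta e^v\ge-4na\,e^v$, so $e^{v(x)}\cosh(2\sqrt{na}\,s)$ is subharmonic on $\Omega\times\mathbb R$. Now apply the mean value inequality of Li-Schoen \cite{LS} on this product.

\subsection{A Poincar\'e inequality for extremal functions}
Fix $w\in\Omega$, and put $\cB=\cB(w,1)$ and $r=d(w,\cdot)$. Let $\sigma$ be a probability measure with finite support in $\cB$. The following quantity is akin to the $p-$Schwarz content of \cite{CX}:
$$
\kappa_\sigma(a):=\sup\left\{\|e^v\|_{L^2(\sigma)}:v\in\cP_a,\ \int e^vdV\le V(w)\right\}.
$$
By \eqref{eq:BG} and \eqref{eq:MV}, each competitor satisfies $e^v\le C_a$ on $\cB$, so $\kappa_\sigma(a)\le C_a$. If $a\ge1$ then $\kappa_\sigma(a)>0$, since $e^{-a\psi}$ is $dV-$integrable.

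\begin{lemma}\label{lm:Poincare}
Let $a>1$ and $0<q\le1/2$. Suppose that $v=q\log|G|-a\psi$ maximizes $\|e^v\|_{L^2(\sigma)}/\int e^vdV$ among all nonzero $G\in\mathcal O(\Omega)$ for which the denominator is finite. Let $\nu$ be the probability measure proportional to $e^vdV$. Then every bounded real Lipschitz function $\chi$ satisfies
$$
\mathrm{Var}_\nu(\chi)\le\frac1{a-1}\int|\nabla\chi|^2d\nu.
$$
\end{lemma}

\begin{proof}
Let $\tau$ be the probability measure proportional to $e^{2v}\sigma$; note that $G\neq0$ on its support. Let $H\in\mathcal O(\Omega)$ be such that $h=H/G=h_1+ih_2$ lies in $L^2(\nu)$. Comparing $G$ with $G+tH$ for small real $t$, we get
\begin{equation}\label{eq:var}
\left(\int|1+th|^{2q}d\tau\right)^{1/2}\le\int|1+th|^qd\nu.
\end{equation}
For $0<s\le2$ we have
$$
|1+th|^s=1+sth_1+\frac{st^2}2\left(h_2^2-(1-s)h_1^2\right)+o(t^2).
$$
This expansion may be integrated, because $\big||1+\zeta|^s-1-s\,\mathrm{Re}\,\zeta\big|\le C_s|\zeta|^2$ on all of $\mathbb C$.

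The first order terms in \eqref{eq:var}, for $h$ and for $ih$, give $\int h\,d\tau=\int h\,d\nu$. Subtracting a multiple of $G$ from $H$, we may assume that both integrals vanish. The second order terms, for $h$ and for $ih$, then give
\begin{eqnarray*}
\int\left(h_2^2-(1-2q)h_1^2\right)d\tau&\le&\int\left(h_2^2-(1-q)h_1^2\right)d\nu,\\
\int\left(h_1^2-(1-2q)h_2^2\right)d\tau&\le&\int\left(h_1^2-(1-q)h_2^2\right)d\nu.
\end{eqnarray*}
Add $1-2q$ times the second inequality to the first. The left side becomes nonnegative, and the right side becomes $\int((3q-2q^2)h_2^2-qh_1^2)\,d\nu$. Hence
\begin{equation}\label{eq:conj}
\mathrm{Var}_\nu(\mathrm{Re}\,h)\le3\,\mathrm{Var}_\nu(\mathrm{Im}\,h).
\end{equation}

Now take the weight $\varphi=(2-q)\log|G|+(a-1)\psi+\phi$. It satisfies $\ddb\varphi\ge(a-1)\omega$, and $|G|^2e^{-\varphi}$ is the density of $e^vdV$. By (H) there is a solution of $\bar\partial u=G\bar\partial\chi$ such that $g=u/G$ satisfies
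$$
\int|g|^2d\nu\le\frac1{4(a-1)}\int|\nabla\chi|^2d\nu.
$$
Apply \eqref{eq:conj} to $H=\chi G-u$, that is, to $h=\chi-g$. Since $\chi$ is real, we obtain
$$
\mathrm{Var}_\nu(\chi)^{1/2}\le\sqrt3\,\|\mathrm{Im}\,g\|_{L^2(\nu)}+\|\mathrm{Re}\,g\|_{L^2(\nu)}\le2\|g\|_{L^2(\nu)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lm:decay}
Let $a>1$, $0<\delta\le\sqrt{a-1}$ and $\kappa=\kappa_\sigma(a)$. There is $v\in\cP_a$ with
$$
\|e^v\|_{L^2(\sigma)}\ge\kappa/2,\qquad\sup_\cB e^v\le C_a,\qquad\int e^{v+\delta r}dV\le C_a\kappa^{-1}V(w).
$$
\end{lemma}

\begin{proof}
For $v=q\log|G|-a\psi$ the density of $e^vdV$ is $|G|^qe^{-(a-1)\psi-\phi}$. A normal family argument gives a maximizer as in Lemma \ref{lm:Poincare}. We normalize it by $\int e^vdV=V(w)$, so that $e^v\le C_a$ on $\cB$. Lemma \ref{lm:approx}, with the psh weight $(a-1)\psi+\phi$, shows that $\|e^v\|_{L^2(\sigma)}\ge\kappa/2$ if $q$ is small.

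It is classical that a Poincar\'e inequality gives exponential integrability \cite{GM}, \cite{AS}; we recall the argument. Let $F$ be bounded and $1-$Lipschitz, and put $I(t)=\int e^{tF}d\nu$. Lemma \ref{lm:Poincare} with $\chi=e^{tF/2}$ gives
$$
\left(1-\frac{t^2}{4(a-1)}\right)I(t)\le I(t/2)^2.
$$
Since $\prod_{j\ge0}(1-4^{-j-1})^{-2^j}\le2$, iteration yields $I(\pm\delta)\le2\exp(\pm\delta\int F\,d\nu)$. Take $F=\min\{r,R\}$ and let $R\to\infty$. We get
$$
\int e^{\delta r}d\nu\int e^{-\delta r}d\nu\le4.
$$
On the other hand, $\kappa/2\le\sup_\cB e^v\le C_a\,\nu(\cB(w,2))$ by \eqref{eq:BG} and \eqref{eq:MV}. Thus $\int e^{-\delta r}d\nu\ge c_a\kappa$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:KE}}
The next proposition contains the gain of integrability. The essential point is that $b<1$.

\begin{proposition}\label{prop:peak}
There are $b\in(0,1)$ and $\gamma>0$, depending only on $n$, such that for every $w\in\Omega$ there is $v\in\cP_b$ with
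$$
v\ge0\ \text{ on }\cB(w,1),\qquad\int e^{v+\gamma d(w,\cdot)}dV\le CV(w).
$$
\end{proposition}

\begin{proof}
Step 1. Let $a,\delta,\kappa,v$ be as in Lemma \ref{lm:decay}, and put $t=\delta/(\delta+2A)$. Then $(1-t)v\in\cP_{(1-t)a}$. By H\"older's inequality and \eqref{eq:BG},
\begin{equation}\label{eq:Holder}
\int e^{(1-t)v+tAr}dV\le\left(\int e^{v+\delta r}dV\right)^{1-t}\left(\int e^{-Ar}dV\right)^t\le C_a\kappa^{t-1}V(w).
\end{equation}
As $e^v\le C_a$ on $\cB$, we have $\|e^{(1-t)v}\|_{L^2(\sigma)}\ge c_a\kappa$. If $\sigma$ is a point mass, this norm is at least $(\kappa/2)^{1-t}$. Since $\kappa\le C_a$, it follows that
\begin{eqnarray}
\kappa_\sigma((1-t)a)&\ge&c_a\,\kappa_\sigma(a)^2\quad\text{for every }\sigma,\label{eq:down}\\
\kappa_\sigma((1-t)a)&\ge&c_a\,\kappa_\sigma(a)^{2(1-t)}\quad\text{for a point mass }\sigma.\label{eq:downpoint}
\end{eqnarray}
Fix the constants
$$
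\delta_1=\frac1{4A},\qquad t_1=\frac{\delta_1}{\delta_1+2A},\qquad a_1=1+\delta_1^2,\qquad b=(1-t_1)a_1=\frac{1+1/(16A^2)}{1+1/(8A^2)}<1.
$$
Fix also $N=N(n)$ such that $a_0:=(1-t_1)^{-N}a_1\ge1+16A^2$.

Step 2. We claim that $\kappa_\sigma(a_0)\ge c$ for every $\sigma$. First let $\sigma$ be the point mass at $x\in\cB$, and take $\delta=4A$, so that $t=2/3$. By \eqref{eq:downpoint},
$$
\kappa_\sigma(a_0)\ge\kappa_\sigma(a_0/3)\ge c\,\kappa_\sigma(a_0)^{2/3}.
$$
As $\kappa_\sigma(a_0)>0$, the claim holds in this case. Lemma \ref{lm:decay} then gives $v_x\in\cP_{a_0}$ with $e^{v_x(x)}\ge c$ and $\int e^{v_x+4Ar}dV\le CV(w)$. By \eqref{eq:MV} and \eqref{eq:BG}, $e^{v_x}\le Ce^{-3Ar}$ on $\Omega$. For a general $\sigma$, the function $v=\max\{v_x:x\in\mathrm{supp}\,\sigma\}$ satisfies $e^v\ge c$ on $\mathrm{supp}\,\sigma$ and $\int e^vdV\le CV(w)$. This proves the claim.

Step 3. Apply \eqref{eq:down} $N$ times with $\delta=\delta_1$ to get $\kappa_\sigma(a_1)\ge c$. Then apply Step 1 once more, with $a=a_1$ and $\delta=\delta_1$, and put $\gamma=t_1A$. By \eqref{eq:Holder}, there are constants $C',c'$ such that for every $\sigma$ the convex set
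$$
\mathcal C=\left\{e^v:v\in\cP_b,\ \int e^{v+\gamma r}dV\le C'V(w)\right\}
$$
contains a function $g$ with $\int g\,d\sigma\ge2c'$. Here we passed from $L^2(\sigma)$ to $L^1(\sigma)$ using the bound $g\le C$ on $\cB$.

Let $S\subset\cB$ be finite. Then some $g\in\mathcal C$ exceeds $c'$ at every point of $S$. Otherwise the convex set $\{g|_S:g\in\mathcal C\}\subset\mathbb R^S$ would miss the open orthant $(c',\infty)^S$. A separating hyperplane would then give a probability measure $\sigma$ on $S$ with $\int g\,d\sigma\le c'$ for all $g\in\mathcal C$.

Finally, let $S$ increase to a dense subset of $\cB$. By \eqref{eq:MV}, compactness and Fatou's lemma, some $e^v\in\mathcal C$ is at least $c'$ on this dense set. By upper semicontinuity it is at least $c'$ on $\cB$. It remains to add a constant to $v$.
\end{proof}

Theorem \ref{th:KE} is the case $\phi=0$ of the following

\begin{corollary}\label{cor:compare}
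For every admissible pair, $c\,e^{\psi(x)}/V(x)\le K_{0,\phi}(x)\le Ce^{\psi(x)}/V(x)$.
\end{corollary}

\begin{proof}
A function $u=\psi+v$ is psh exactly when $v\in\cP_1$, and $\int_\Omega e^{u-\phi}=\int e^vdV$. The upper bound is \eqref{eq:MV}. The lower bound follows from Proposition \ref{prop:peak}, since $\cP_b\subset\cP_1$.
\end{proof}

For $E\subset\Omega$ put $E^+=\{x:d(x,E)<2\}$.

\begin{corollary}\label{cor:majorant}
Let $v\in\cP_1$ with $\int e^vdV<\infty$, and let $E\subset\Omega$ be nonempty. There is $\tilde v\in\cP_b$ with $\tilde v\ge v$ on $E$ and $\int e^{\tilde v}dV\le C\int_{E^+}e^vdV$.
\end{corollary}

\begin{proof}
Let $\{w_j\}$ be a maximal subset of $E$ with mutual distances at least $1$. The balls $\cB(w_j,1)$ cover $E$, and the balls $\cB(w_j,2)\subset E^+$ have bounded overlap by the Bishop-Gromov theorem. Let $v_j$ be given by Proposition \ref{prop:peak} at $w_j$. Put $s_j=\sup_{\cB(w_j,1)}e^v$ and $e^{\tilde v}=\sum s_je^{v_j}$. By \eqref{eq:MV},
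$$
s_jV(w_j)\le C\int_{\cB(w_j,2)}e^vdV,
$$
which gives the integral bound. Applied to the tails, \eqref{eq:MV} shows that the series converges locally uniformly. Hence $\tilde v\in\cP_b$.
\end{proof}

\section{Proof of Theorem \ref{th:structure}}

\subsection{An estimate uniform in the weight}
We first remove the metric from Proposition \ref{prop:peak}. This lets us pass to singular weights.

\begin{proposition}\label{prop:gain}
There are $\varepsilon_n\in(0,1)$ and $C_n$, depending only on $n$, with the following property. If $\phi$ is psh on $\Omega$ and $K_{0,\phi}(z)>0$, then there is a psh function $u$ such that
$$
u(z)\ge\log K_{0,\phi}(z),\qquad\int_\Omega e^{(1-\varepsilon_n)u-\phi}K_{0,\phi}^{\varepsilon_n}\le C_n.
$$
\end{proposition}

\begin{proof}
Put $\varepsilon=\varepsilon_n=\min\{1-b,\gamma/A\}$. Suppose first that $\phi$ belongs to an admissible pair, and let $v$ be given by Proposition \ref{prop:peak} at $z$. By Corollary \ref{cor:compare} and \eqref{eq:BG},
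$$
K_{0,\phi}\le C_1V(z)^{-1}e^{\psi+Ad(z,\cdot)}
$$
with $C_1=C_1(n)$. Let $u=\psi+v/(1-\varepsilon)+\log(C_1/V(z))$. This function is psh because $v\in\cP_{1-\varepsilon}$, and $u(z)\ge\log K_{0,\phi}(z)$. The integral in question is at most
$$
C_1V(z)^{-1}\int e^{v+\varepsilon Ad(z,\cdot)}dV\le C_n.
$$

In general, exhaust $\Omega$ by smooth strongly pseudoconvex domains $\Omega_j\ni z$. Choose psh functions $\phi_j$, smooth near $\overline\Omega_j$, which decrease to $\phi$. The kernel of $(\Omega_j,\phi_j)$ is at least $K_{0,\phi}$ on $\Omega_j$. So the first case gives psh functions $u_j$ on $\Omega_j$ with
$$
u_j(z)\ge\log K_{0,\phi}(z),\qquad\int_{\Omega_j}e^{(1-\varepsilon)u_j-\phi_j}K_{0,\phi}^\varepsilon\le C_n.
$$
Since $K_{0,\phi}(z)>0$, the function $\log K_{0,\phi}$ has a locally integrable minorant. Jensen's inequality on small Euclidean balls therefore bounds the $u_j$ locally uniformly from above. We conclude by compactness and Fatou's lemma.
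\end{proof}

We return to the notation of \S\,\ref{ss:cone}. For $k\ge0$ put
$$
\rho_k:=\log K_{0,k\theta}-(k+1)\theta=\sup\left\{\xi:\xi+(k+1)\theta\text{ is psh},\ \int e^\xi d\mu\le1\right\}
$$
on $\{\theta>-\infty\}$. The second expression shows that $\rho_k\ge0$ and that $\rho_k$ increases with $k$. Let $\rho=\lim_{k\to\infty}\rho_k$.

\begin{lemma}\label{lm:rho}
We have $\rho(z)=0$ and $\int\rho\,d\mu\le C$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Each competitor $\xi$ in the definition of $\rho_k$ satisfies $\xi(z)\le\int\xi\,d\mu\le0$, by Lemma \ref{lm:Jensen} and Jensen's inequality. Hence $\rho_k(z)=0$.

Take $u$ from Proposition \ref{prop:gain} with $\phi=k\theta$, and put $\xi=u-(k+1)\theta$. Then $\xi(z)\ge0$ and
$$
\int e^{(1-\varepsilon_n)\xi+\varepsilon_n\rho_k}d\mu\le C_n.
$$
Since $\rho_k\ge0$, this shows that $\xi\in\cE$. Thus $\int\xi\,d\mu\ge0$ by Lemma \ref{lm:Jensen}. Jensen's inequality now gives $\varepsilon_n\int\rho_k\,d\mu\le\log C_n$. Let $k\to\infty$.
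\end{proof}

\subsection{Proof of Theorem \ref{th:structure}/(1)}
Let $Z$ be the support of $\ddb\theta$, and let ``dist'' denote Euclidean distance. We show that $\rho$ blows up at $Z$. The $L^q$ extension theorem is also the tool behind the local result of \cite{CY}.

\begin{lemma}\label{lm:blowup}
Let $S\subset\Omega$ be compact and $0<4r<\mathrm{dist}(S,\partial\Omega)$. There is $k>0$ with the following property. For every $x\in S$ with $\theta(x)>-\infty$ and $\mathrm{dist}(x,Z)\le r$, there is a function $\xi=q\log|G|-(k+1)\theta$, where $q>0$ and $G\in\mathcal O(\Omega)$, such that
$$
\int e^\xi d\mu\le1,\qquad\xi(x)\ge\log(c/r)-\theta(x).
$$
Here $c>0$ depends only on $n$ and the diameter of $\Omega$.
\end{lemma}

\begin{proof}
Consider the Riesz mass of $\theta$ in the open Euclidean ball with center $x$ and radius $2r$. It is positive and lower semicontinuous on the compact set $\{x\in S:\mathrm{dist}(x,Z)\le r\}$, so it has a positive lower bound there. Hence the means of $\theta$ over the spheres of radii $3r$ and $2r$ about $x$ differ by at least some $c_0>0$ independent of $x$. The same then holds for the circle means on some complex line $\ell$ through $x$. Let $\zeta$ be an isometric coordinate on $\ell$ centered at $x$. The Riesz mass of $\theta|_\ell$ in $\{|\zeta|\le3r\}$ is thus bounded below independently of $x$.

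Consequently there is $k$, independent of $x$, such that on the component $\Omega_\ell$ of $\Omega\cap\ell$ containing $x$,
$$
k\theta=\varphi_1+\varphi_2,\qquad\varphi_1(\zeta)=\int\log|\zeta-a|\,d\lambda(a),
$$
where $\lambda$ is a probability measure on $\{|a|\le3r\}$ and $\varphi_2$ is subharmonic. By Jensen's inequality,
$$
\int_{\Omega_\ell}e^{\varphi_2-k\theta}\le\int\!\!\int_{\Omega_\ell}|\zeta-a|^{-1}\,d\lambda(a)\le C,
$$
while $e^{\varphi_2-k\theta}\ge1/(3r)$ at $x$. Lemma \ref{lm:approx} on $\Omega_\ell$ gives $q\in(0,2)$ and $g\in\mathcal O(\Omega_\ell)$ with
$$
\int_{\Omega_\ell}|g|^qe^{-k\theta}\le2C,\qquad|g(x)|^qe^{-k\theta(x)}\ge1/(3r).
$$
Put $g=0$ on the other components of $\Omega\cap\ell$, extend $g$ to $\Omega$ by (OT), and normalize.
\end{proof}

The functions $\xi$ in Lemma \ref{lm:blowup} satisfy $\xi\le\rho$. Letting $r\to0$, we see that $\rho=+\infty$ on $Z\cap\{\theta>-\infty\}$. By Lemma \ref{lm:rho}, $z\notin Z$ and $\mu(Z)=0$. As $e^\theta>0$ a.e., $Z$ has Lebesgue measure zero. \qed

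\subsection{Proof of Theorem \ref{th:structure}/(2)}
From now on $\omega=\ddb\psi$ is the K\"ahler-Einstein metric of $\Omega$, and constants may depend on $\Omega$ and $z$. The following lemma creates curvature on a set at a cost proportional to the measure of its neighborhood.

\begin{lemma}\label{lm:eta}
For every open set $E\subset\Omega$ there is $\eta_E\in\cE$ such that $\eta_E\ge0$, the function $\eta_E+\theta/(1-b)$ is psh,
$$
\ddb\left(\eta_E+\frac\theta{1-b}\right)\ge\omega\ \text{ on }E,\qquad\text{and}\qquad\int\eta_E\,d\mu\le C\mu(E^+).
$$
\end{lemma}

\begin{proof}
We may assume that $E\neq\emptyset$. The function $v=\theta-\psi$ lies in $\cP_1$, and $e^vdV=d\mu$. Take $\tilde v$ from Corollary \ref{cor:majorant} and put $\eta_E=(1-b)^{-1}\max\{\tilde v-v,0\}$. Then $(1-b)\eta_E+\theta=\max\{\tilde v+\psi,\theta\}$ is psh. On $E$ it equals $(\tilde v+b\psi)+(1-b)\psi$, which gives the curvature bound. Finally,
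$$
(1-b)\int\eta_E\,d\mu\le\int\left(e^{(1-b)\eta_E}-1\right)d\mu\le\int e^{\tilde v}dV\le C\mu(E^+).\qedhere
$$
\end{proof}

By Lemma \ref{lm:Jensen}, it remains to prove that $\theta(z)\le\int\theta\,d\mu$. We do not know that $\theta\in\cE$, so we truncate it by means of $\Psi:=\psi-\inf\psi+1\ge1$. This function has three properties.

First, $\Psi(x)+2n(1-s^2)$ is positive and harmonic on $\Omega\times(-1,1)$. The gradient estimate of \cite{ChengYau75} gives
\begin{equation}\label{eq:grad}
|\nabla\Psi|\le C\Psi,\qquad\text{hence}\qquad\Psi(y)\le C\Psi(x)\ \text{ if }d(x,y)\le2.
\end{equation}

Second, $\Psi\in L^1(\mu)$. Indeed, $\psi\le\log K_0+C$ by Theorem \ref{th:KE} and \eqref{eq:BG}, and $\log K_0=\rho_0+\theta\in L^1(\mu)$.

Third, $\theta\le C_0\Psi$ for some $C_0>0$. To see this, note that the eigenvalues of $(\psi_{j\bar k})$ have product $e^\psi$ and are bounded below by \eqref{eq:Schwarz}. By \eqref{eq:grad} they are at most $e^{C\Psi(x)}$ on $\cB(x,1)$. Since $\cB(x,1)\subset\subset\Omega$ by completeness, this ball contains the Euclidean ball with center $x$ and radius $e^{-C\Psi(x)}$. Now apply the submean inequality to $e^\theta$.

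Choose a smooth convex function $\beta\ge0$ with $\beta=0$ on $(-\infty,1]$ and $\beta'=C_0$ on $[2,\infty)$. For $M>\Psi(z)$ put $\beta_M=M\beta(\Psi/M)$ and $E=\{\Psi>M\}$. Then $\theta-\beta_M\le2C_0M$. The form $\ddb\beta_M$ vanishes off $E$, and \eqref{eq:grad} gives $\ddb\beta_M\le C_1M\omega$ with $C_1$ independent of $M$. Therefore
$$
\xi:=\theta-\beta_M+C_1M\eta_E\in\cE.
$$
By \eqref{eq:grad} we have $E^+\subset\{\Psi>cM\}$. Lemma \ref{lm:Jensen} gives
$$
\theta(z)\le\xi(z)\le\int\xi\,d\mu\le\int\theta\,d\mu+CM\,\mu(\Psi>cM).
$$
The last term tends to $0$ as $M\to\infty$, because $\Psi\in L^1(\mu)$. \qed

\section{Proofs of Theorem \ref{th:main} and Theorem \ref{th:kernel}}

\subsection{Almost extremal functions}
Let $h\in A^s(\Omega)\setminus\{0\}$ for some $s>0$. Then $\log|h|-\theta/s\in\cE$. As $\theta\in L^1(\mu)$, the integral $\int\log|h|\,d\mu$ is defined in $[-\infty,\infty)$. Put
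$$
m_p[h]:=\inf\{\|hf\|_p:f\in\mathcal O(\Omega),\ f(z)=1\}.
$$

\begin{proposition}\label{prop:main}
$\displaystyle\limsup_{p\to0}K_0(z)^{1/p}\,m_p[h]\le\exp\int\log|h|\,d\mu$.
\end{proposition}

\begin{proof}
Let $D=\Omega\setminus Z$. Fix a Euclidean ball $U_0$ centered at $z$ whose double $U_1$ is relatively compact in $D$. Let $\varepsilon>0$ be small. Constants denoted by $C$ do not depend on $\varepsilon$.

Step 1. {\it A cut-off at $\partial\Omega$.} Let $E=\{d(z,\cdot)>R\}$. Choose $R$ so large that $U_0\cap E=\emptyset$, $\mu(E)\le\varepsilon$ and $\int\eta_E\,d\mu\le\varepsilon$. Put
$$
\chi_1=\min\{1,(R+2-d(z,\cdot))_+\},\qquad\chi_0=\min\{1,(d(z,\cdot)-R)_+\}.
$$
The support $S$ of $\chi_1$ is compact by completeness. The function $\chi_0$ vanishes off $E$ and equals $1$ on the support of $\bar\partial\chi_1$.

Step 2. {\it A cut-off at $Z$.} By Lemma \ref{lm:rho} we may choose $M$ with $\int(\rho-M)_+d\mu\le\varepsilon$. For small $r>0$ let $\chi_2:\Omega\to[0,1]$ be a Lipschitz function which vanishes where $\mathrm{dist}(\cdot,Z)\le r/2$, equals $1$ where $\mathrm{dist}(\cdot,Z)\ge r$, and satisfies $|\bar\partial\chi_2|\le1/r$ in the Euclidean norm. Then $\chi_2=1$ on $U_0$. The set
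$$
S_r=\{x\in S:r/2\le\mathrm{dist}(x,Z)\le r\}
$$
is compact in $D$, and the functions in Lemma \ref{lm:blowup} are continuous on $D$ with values in $[-\infty,\infty)$. Hence finitely many of them, say $\xi_1,\dots,\xi_J$, satisfy
$$
\max_j\xi_j\ge\log(1/r)-M'\quad\text{on }S_r,
$$
where $M'$ depends on $S$ but not on $r$. Put $\xi=(\max_j\xi_j-M)_+$, or $\xi=0$ if $S_r$ is empty. Then $\xi\in\cE$ and $0\le\xi\le(\rho-M)_+$. Moreover, $e^{-3\xi}\le e^{3M+3M'}r^3$ on $S_r$. We fix $r$ so small that
\begin{equation}\label{eq:chi2}
e^{-3\xi}\le\varepsilon^2r^2\quad\text{on }S_r.
\end{equation}

Now let
$$
W(x)=\varepsilon|x-z|^2+\eta_E(x)+3\xi(x).
$$
Then $W\in\cE$, $W\ge0$ and $\int W\,d\mu\le C\varepsilon$. Since $\theta$ is pluriharmonic on $D$, the function $W$ is psh there. The submean inequality in $U_1$ gives $W\le C\varepsilon$ on $U_0$. For all large real $k$, the function
$$
\varphi=(2k-1)\theta+W
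$$
is psh on $\Omega$ and satisfies $\ddb\varphi\ge\Theta:=\varepsilon\,\ddb|x|^2+\chi_0\omega$. Note that $e^{-\varphi}$ is the density of $e^{-2k\theta-W}d\mu$.

Step 3. {\it The monodromy.} The function $\chi=\chi_1\chi_2$ has compact support in $D$. Cover this support by finitely many Euclidean balls $U_1,U_2,\dots\subset D$, with $U_1$ as above. Choose $\alpha_j\in C_0^\infty(U_j)$, $\alpha_j\ge0$, such that $\sum\alpha_j=1$ near $\mathrm{supp}\,\chi$ and $\alpha_1=1$ on $U_0$. On $U_j$ write $\theta=\mathrm{Re}\,g_j$ with $g_j$ holomorphic. If $U_j\cap U_m\neq\emptyset$, then $g_j-g_m=ic_{jm}$ there, for a real constant $c_{jm}$.

Put $F=\sum\alpha_je^{kg_j}$. On $\mathrm{supp}\,\chi$ we have $|F|\le e^{k\theta}$, and on $U_m\cap\mathrm{supp}\,\chi$,
$$
\bar\partial F=e^{kg_m}\sum_j\left(e^{ikc_{jm}}-1\right)\bar\partial\alpha_j.
$$
There are finitely many numbers $c_{jm}$, so $k\mapsto(e^{ikc_{jm}})_{j,m}$ is almost periodic. Hence there is $L>0$ such that every interval of length $L$ contains a number $k$ for which
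\begin{equation}\label{eq:good}
|\bar\partial F|\le\varepsilon e^{k\theta}\quad\text{on }\mathrm{supp}\,\chi
\end{equation}
in the Euclidean norm. Call such a $k$ {\it good}.

Step 4. {\it Correction.} Let $k$ be large and good. We estimate the three terms of
$$
\bar\partial(\chi F)=\chi_2F\bar\partial\chi_1+\chi_1F\bar\partial\chi_2+\chi\bar\partial F
$$
by Step 1, \eqref{eq:chi2} and \eqref{eq:good} respectively:
$$
\int_\Omega|\bar\partial(\chi F)|^2_\Theta\,e^{-\varphi}\le3\left(\mu(E)+\frac1{\varepsilon r^2}\int_{S_r}e^{-3\xi}d\mu+\frac{\varepsilon^2}\varepsilon\right)\le9\varepsilon.
$$
By (H) there is $u$ with $\int_\Omega|u|^2e^{-\varphi}\le9\varepsilon$ such that $f=\chi F-u$ is holomorphic. On $U_0$ we have $\chi F=e^{kg_1}$ and $W\le C$. So $ue^{-kg_1}$ is holomorphic there, with $L^2$ norm at most $C\sqrt\varepsilon$. It follows that
\begin{equation}\label{eq:f}
\left(\int_\Omega|f|^2e^{-\varphi}\right)^{1/2}\le1+3\sqrt\varepsilon,\qquad|f(z)|\ge(1-C\sqrt\varepsilon)\,e^{k\theta(z)}.
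\end{equation}

Step 5. {\it Passing from $L^2$ to $L^p$.} Given a small $p$, choose a good $k$ such that $l:=1/p-k$ lies in $[1/s,1/s+L]$. Put $t=p/(2-p)$, so that $t\varphi=\theta+t(W-2l\theta)$. By H\"older's inequality,
$$
\|hf\|_p\le\left(\int_\Omega|f|^2e^{-\varphi}\right)^{1/2}\left(\int_\Omega|h|^{2t}e^{t\varphi}\right)^{1/(2t)}\le(1+3\sqrt\varepsilon)\,e^{-l\theta(z)+\Lambda_t(l)/2},
$$
where
$$
\Lambda_t(l)=\frac1t\log\int\exp\left\{t\big(W+2\log|h|-2l(\theta-\theta(z))\big)\right\}d\mu.
$$
For $l\ge1/s$ the function in the inner parentheses belongs to $\cE$. Hence, as $t\downarrow0$, $\Lambda_t(l)$ decreases to the integral of this function. By Theorem \ref{th:structure}/(2), that integral equals $\int W\,d\mu+2\int\log|h|\,d\mu$, whatever $l$ is. Since $\Lambda_t$ is convex in $l$, it is bounded on $[1/s,1/s+L]$ by the larger of its values at the two ends.

Finally, $K_0(z)^{1/p}=e^{(k+l)\theta(z)}$. Using $f/f(z)$ as a competitor, we deduce from \eqref{eq:f} that
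$$
\limsup_{p\to0}K_0(z)^{1/p}m_p[h]\le\frac{1+3\sqrt\varepsilon}{1-C\sqrt\varepsilon}\,e^{C\varepsilon}\exp\int\log|h|\,d\mu.
$$
Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:kernel}}
Since $p\log|f|$ is psh for holomorphic $f$, we have $K_p\le K_0$. On the other hand, $m_p[1]=K_p(z)^{-1/p}$. Proposition \ref{prop:main} with $h=1$ thus gives
\begin{equation}\label{eq:ratio}
\lim_{p\to0}\left(K_0(z)/K_p(z)\right)^{1/p}=1.
\end{equation}
This is the assertion. \qed

\subsection{Proof of Theorem \ref{th:main}}
Let $\beta_0\in[0,\infty]$ denote the right side of \eqref{eq:B0}, where functions with $Xh(z)=0$ contribute $0$. Put
$$
N_p=K_0(z)^{-1/p}\mathcal M_p(z;X).
$$
By \eqref{eq:ratio}, it suffices to show that $N_p\to\beta_0$ and that $\beta_0$ is finite.

Let $h\ne0$ satisfy $h(z)=0$ and $\|h\|_p\le1$. Jensen's inequality gives
$$
\int(p\log|h|-\theta)\,d\mu\le\log\int_\Omega|h|^p\le0.
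$$
By Theorem \ref{th:structure}/(2), this means $\exp\int\log|h|\,d\mu\le K_0(z)^{1/p}$. Hence $N_p\le\beta_0$ for every $p$.

Conversely, let $h\in A^s(\Omega)$ with $h(z)=0$ and $Xh(z)\neq0$. If $f(z)=1$, then $hf$ vanishes at $z$ and $X(hf)(z)=Xh(z)$. Therefore $\mathcal M_p(z;X)\ge|Xh(z)|/m_p[h]$. Proposition \ref{prop:main} gives $\liminf_{p\to0}N_p\ge\beta_0$. So $N_p\to\beta_0$.

We now bound $N_p$ for $|X|=1$ and $p<1$. Let $\|h\|_p\le1$, $h(z)=0$ and $Xh(z)\ne0$, and put $k=1/p$. On the line $\ell=z+\mathbb CX$ write $h(z+\zeta X)=\zeta h_1(\zeta)$, so that $h_1(0)=Xh(z)$. We use (OT) twice. First we extend the value $1$ from $z$ to $\Omega\cap\ell$, with the weight $\log|h_1|+(k-1)\theta$ and the factor $|\zeta|^{-1}$. Then we extend from $\Omega\cap\ell$ to $\Omega$, with the weight $\log|h|+(k-1)\theta$. We obtain $g\in\mathcal O(\Omega)$ with $g(z)=1$ and
$$
I:=\int_\Omega|g|^2|h|^{-1}e^{-(k-1)\theta}\le C|Xh(z)|^{-1}K_0(z)^{1-k},
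$$
where $C$ depends only on $n$ and the diameter of $\Omega$. By H\"older's inequality,
$$
K_0(z)^{-1}\le\int_\Omega|g|^p\le I^{p/2}\left(\int_\Omega|h|^p\right)^{1/2}\left(\int_\Omega e^\theta\right)^{(1-p)/2}\le I^{p/2}.
$$
Combining the two estimates gives $|Xh(z)|\le CK_0(z)^{k+1}$. Thus $N_p\le CK_0(z)$, and $\beta_0$ is finite.

Being a finite supremum of moduli of linear forms, $B_0(z;\cdot)$ is a seminorm. Taking $h$ affine in \eqref{eq:B0} gives $B_0(z;X)\ge|X|/\mathrm{diam}\,\Omega$, so it is a norm. \qed

\section{Examples}

\subsection{Planar domains}
Let $n=1$, and let $h\in A^s(\Omega)\setminus\{0\}$ with $h(z)=0$. Write $h(\zeta)=(\zeta-z)h_1(\zeta)$, so that $h_1\in A^s(\Omega)$. Lemma \ref{lm:Jensen} for $\log|h_1|-\theta/s$ and Theorem \ref{th:structure}/(2) give $\log|h'(z)|\le\int\log|h_1|\,d\mu_z$. Hence the supremum in \eqref{eq:B0} is attained at $h=\zeta-z$:
$$
B_0(z;X)=|X|\exp\left(-\int\log|\zeta-z|\,d\mu_z(\zeta)\right).
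$$
This is the formula of Chen-Yang.

\subsection{The bidisc}
Let $\Omega=\mathbb D^2$ and $z=0$. By the submean inequality, $\theta_0$ is constant, so $\mu_0$ is normalized Lebesgue measure. Let $h(0)=0$, and let $P$ be the linear part of $h$. The submean inequality for $\zeta\mapsto\log|h(\zeta x)/\zeta|$ gives $\int\log|h|\,d\mu_0\ge\int\log|P|\,d\mu_0$. So only linear functions matter in \eqref{eq:B0}.

The mean of $\log|\zeta+c|$ over $\mathbb D$ is $(|c|^2-1)/2$ when $|c|\le1$. Therefore
$$
\int\log|c_1x_1+c_2x_2|\,d\mu_0=\log|c_1|-\frac12+\frac{|c_2|^2}{4|c_1|^2},\qquad|c_1|\ge|c_2|,\ c_1\neq0.
$$
Together with the symmetric formula for $|c_2|\ge|c_1|$, this gives
$$
B_0(0;(1,0))=e^{1/2},\qquad B_0(0;(1,1))\ge2e^{1/4}>\sqrt2\,e^{1/2}.
$$
The norm $B_0(0;\cdot)$ is invariant under rotations of each coordinate and under their interchange. If it were Hermitian, we would have $B_0(0;(1,1))=\sqrt2\,B_0(0;(1,0))$. Hence it is not Hermitian.

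\end{document}
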